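\documentclass{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}
\usepackage{esint}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{thx}{Theorem}
\renewcommand{\thethx}{\Alph{thx}}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\Jcal}{\mathcal{J}}
\newcommand{\Pcal}{\mathcal{P}_t}

\begin{document}

\title[A short proof of bifurcation for the minimal surface equation]
{A Short Proof of Bifurcation for the Minimal Surface Equation in Hyperbolic $3$-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 53C21, Secondary 35J20, 53A10}

\begin{abstract}
Huang, Lucia and Tarantello determined when the Gauss equation for minimal immersions of a closed
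surface in hyperbolic three-manifolds is solvable along a ray of holomorphic quadratic
differentials. They showed that the stable solution is the largest one, that it is the only
solution at the end of the range, and that inside the range there is an unstable solution, which
blows up at the origin of the ray. We give a short proof of this theorem, with no blow-up analysis,
no local bifurcation theory and no sub- and supersolution method. We also derive the asymptotic
profile of the unstable solutions, in every genus, from the Moser--Trudinger inequality, without
using the quantization theorems for Liouville equations.
\end{abstract}

\maketitle
\setcounter{section}{-1}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction: Geometric Settings}

A closed minimal surface in a hyperbolic three-manifold carries a conformal structure and a
holomorphic quadratic differential, whose real part is the second fundamental form. Uhlenbeck
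\cite{Uhl83} proposed to reconstruct the immersion from these two data, and this leads to a
semilinear elliptic equation on the surface.

Let $S$ be a closed connected oriented surface of genus $g\ge2$ with a conformal structure $\sigma$.
Gradients, distances, the Laplacian $\Delta$ and the area form $dA$ refer to the hyperbolic metric
$g_\sigma$, so that $|S|=4\pi(g-1)$. We fix a holomorphic quadratic differential
$\alpha\not\equiv0$ and put
\[
K=\|\alpha\|_\sigma^2 .
\]
This is a smooth nonnegative function with finitely many zeroes. For $t\ge0$, the metric
$e^{2u}g_\sigma$ and the form $\mathrm{Re}(t\alpha)$ are the fundamental forms of a minimal
immersion into some hyperbolic three-manifold, not necessarily complete, exactly when $u$ solves
the Gauss equation
\begin{equation}\label{gauss}
\Delta u+1-e^{2u}-t^2Ke^{-2u}=0 .
\end{equation}
A solution is \emph{strictly stable}, \emph{stable} or \emph{unstable} if the first eigenvalue of
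$-\Delta+2e^{2u}-2t^2Ke^{-2u}$ is positive, nonnegative or negative, respectively. The stable
solutions were described by Uhlenbeck.

\begin{theorem}[\cite{Uhl83}]\label{Uh}
There is $\tau_0>0$ such that \eqref{gauss} has a stable solution precisely for $t\in[0,\tau_0]$.
This solution $u_t$ is unique and decreases with $t$, starting from $u_0=0$. For $t<\tau_0$ it is
strictly stable and depends smoothly on $t$.
\end{theorem}

Huang and Lucia \cite{HL12} then found a second solution for each $t\in(0,\tau_0)$, and showed
that there is no solution for large $t$. We assume none of these results, since our argument
proves them along the way.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction: Main results}

Our purpose is to give a short proof of the following theorem of Huang, Lucia and Tarantello
\cite[Theorem A]{HLT21}. References to that paper follow the numbering of its arXiv version.

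\begin{thx}\label{A}
Equation \eqref{gauss} is solvable if and only if $t\in[0,\tau_0]$. For these $t$, the unique stable
solution $u_t$ is the pointwise largest solution, and $u_t<0$ when $t>0$. Moreover:
\begin{enumerate}[{\bf (i)}]
\item for each $t\in(0,\tau_0)$ there is an unstable solution $\tilde u_t<u_t$, and
$\max_S|\tilde u_t|\to+\infty$ as $t\searrow0$;
\item for $t=\tau_0$ the only solution is
$u_{\tau_0}=\lim_{t\nearrow\tau_0}u_t=\inf_{0<t<\tau_0}u_t$.
\end{enumerate}
\end{thx}

The proof in \cite{HLT21} reaches $t=\tau_0$ through a compactness theorem for all solutions, which
rests on the blow-up theory of \cite{BM91,LS94,BT02}. It goes on to study the solution curve near
its bending point, to minimize between sub- and supersolutions, and to compare $C^1$ and $H^1$
local minimizers. We need none of these steps. Testing stability against the solution itself gives
an explicit bound (Lemma~\ref{elem}), which carries the stable branch to its end. All the
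assertions on uniqueness, ordering, instability and nonexistence then follow from one convexity
inequality (Lemma~\ref{comp}).

The solution $\tilde u_t$ is a mountain pass solution, at the same level \eqref{level} as in
\cite{HLT21}. Theorems B and C of that paper describe its behavior as $t\searrow0$, and we give
short proofs of these as well. In both statements $\tilde u_t$ is any choice of mountain pass
solutions, and $q\in(1,2)$, $\beta\in(0,1)$, $s\in[1,\infty)$ are arbitrary.

\begin{thx}\label{B}
Let $g\ge3$, and let $p_t$ be a minimum point of $\tilde u_t$. Then
$t^2\int_SKe^{-2\tilde u_t}\,dA\to4\pi$ as $t\searrow0$. If $t_n\searrow0$ and $p_{t_n}\to p_0$,
then $\alpha(p_0)\ne0$ and
\[
t_n^2Ke^{-2\tilde u_{t_n}}\rightharpoonup4\pi\delta_{p_0}
\]
as measures. Furthermore $\tilde u_{t_n}\to\tilde u$ in $W^{1,q}(S)$ and in
$C^{2,\beta}_{loc}(S\setminus\{p_0\})$, and $e^{2\tilde u_{t_n}}\to e^{2\tilde u}$ in $L^s(S)$, where
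$\tilde u$ is the unique solution of
\begin{equation}\label{cone}
\Delta\tilde u+1-e^{2\tilde u}-4\pi\delta_{p_0}=0 .
\end{equation}
\end{thx}

In genus two the outcome depends on the Moser--Trudinger functional
\[
\Jcal(w)=\frac12\int_S|\nabla w|^2\,dA-8\pi\log\fint_SKe^w\,dA,\qquad
w\in E=\Big\{w\in H^1(S):\int_Sw\,dA=0\Big\}.
\]
We write $G$ for the Green's function, defined by $-\Delta G(\cdot,p)=\delta_p-1/|S|$ and
$\int_SG(\cdot,p)\,dA=0$.

\begin{thx}\label{C}
Let $g=2$. Then $\int_S|\tilde u_t|\,dA\to+\infty$ as $t\searrow0$, and every sequence
$t_n\searrow0$ has a subsequence along which the following holds.
\begin{enumerate}[{\bf (i)}]
\item (Compactness) If $\Jcal$ attains its infimum on $E$, then
\[
\tilde u_{t_n}-\fint_S\tilde u_{t_n}\to\hat w_0,\qquad
t_n^2Ke^{-2\tilde u_{t_n}}\to\frac{4\pi Ke^{-2\hat w_0}}{\int_SKe^{-2\hat w_0}}
\qquad\text{in }C^{2,\beta}(S),
\]
where $\Jcal(-2\hat w_0)=\inf_E\Jcal$ and
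\[
\Delta\hat w_0+4\pi\Big(\frac1{|S|}-\frac{Ke^{-2\hat w_0}}{\int_SKe^{-2\hat w_0}}\Big)=0 .
\]
\item (Concentration) Otherwise there is a point $p_0$ with $\alpha(p_0)\ne0$ such that
$t_n^2Ke^{-2\tilde u_{t_n}}\rightharpoonup4\pi\delta_{p_0}$ as measures, and
\[
\tilde u_{t_n}-\fint_S\tilde u_{t_n}\to-4\pi G(\cdot,p_0)
\qquad\text{in }W^{1,q}(S)\text{ and in }C^{2,\beta}_{loc}(S\setminus\{p_0\}).
\]
\end{enumerate}
\end{thx}

In \cite{HLT21} these two results use the quantization of blow-up masses, including at the zeroes
of $K$, the improved Moser--Trudinger inequality of \cite{CL91}, and the test functions of
\cite{DJLW97}. Here a single application of the ordinary Moser--Trudinger inequality
(Lemma~\ref{atom}) shows that there is only one blow-up point, that it is not a zero of $\alpha$,
and that its mass is $4\pi$.

\begin{rem}
Two points of wording differ from \cite{HLT21}. First, Theorem B is phrased there with one point
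$p_0$ for the whole family. For an arbitrary choice of mountain pass solutions this has to be read
along sequences, as above. Indeed, suppose that $(S,\sigma,\alpha)$ is pulled back by an unramified
double cover with deck transformation $\iota$. Then $\tilde u_t\circ\iota$ is also a mountain pass
solution, and by switching between the two one obtains a family with at least two concentration
points. We do not address whether a particular choice makes $p_t$ converge. Second, the limit in
Theorem~\ref{C}(ii) is printed there as $+4\pi G$; the minus sign is the one that agrees with
\cite[Theorem D]{HLT21}. Theorems D and E of that paper, on arbitrary blow-up sequences and on
prescribed total curvature, are neither used nor reproved here.
\end{rem}

\begin{rem}
The devices behind Lemmas~\ref{elem}(iii) and \ref{comp} are classical for Dirichlet problems with
convex nonlinearities; see Keener--Keller \cite{KK74}, Crandall--Rabinowitz \cite{CR75} and
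Amann--Laetsch \cite{AL76}. Continuation from $t=0$ is Uhlenbeck's method. The mountain pass step
follows \cite{HL12,HLT21}, and related equations are treated in \cite{DL95,HLL13}.
Lemma~\ref{BM} is the estimate of Brezis and Merle \cite{BM91}, and the functions \eqref{moser} are
Moser's \cite{Mos71}. Lemma~\ref{atom} is in the spirit of the concentration lemmas of
\cite{CL91,DJLW97}. The idea of comparing the mountain pass level with $\Jcal$, along the rays
$w+c$ when $g=2$, is taken from \cite{HLT21}. What we add is the arrangement that makes these
elementary tools sufficient, and the proof of Lemma~\ref{atom}.
\end{rem}

\subsection*{Plan of the rest of the paper} We prove two lemmas in \S2 and deduce Theorems~\ref{Uh}
and~\ref{A} in \S3. The blow-up analysis is in \S4, and we apply it in \S5 to obtain
Theorems~\ref{B} and~\ref{C}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Elementary estimates}

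Integrals are taken over $S$ with respect to $dA$ unless otherwise indicated. With $v=-2u$,
equation \eqref{gauss} becomes
\begin{equation}\tag*{$(P_t)$}
-\Delta v=f_t(v),\qquad f_t(v):=2t^2Ke^v+2e^{-v}-2 .
\end{equation}
The function $f_t$ is strictly convex in $v$ and nondecreasing in $t\ge0$. Stability refers to the
operator $L_v=-\Delta-f_t'(v)$.

Apart from linear elliptic theory and the implicit function theorem, we use two published results.

\smallskip\noindent
\emph{The Moser--Trudinger inequality} (\cite{Mos71,Fon93}, see also \cite{DJLW97}). There is a
constant $C$ such that
\begin{equation}\label{MT}
8\pi\log\fint e^{v}\le\frac12\|\nabla v\|_2^2+8\pi\fint v+C\qquad\text{for all }v\in H^1(S).
\end{equation}
Thus $e^{\pm v}$ is bounded in every $L^p$, $p<\infty$, when $v$ is bounded in $H^1$. It follows that
$H^1$ solutions of $(P_t)$ are smooth, and that $\Jcal$ is bounded below.

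\smallskip\noindent
\emph{The mountain pass theorem} (\cite{AR73}). Let $I$ be a $C^1$ functional on a Hilbert space
which satisfies the Palais--Smale condition. Suppose that $\|x_1-x_0\|>r>0$ and
$\inf_{\|x-x_0\|=r}I(x)>I(x_0)\ge I(x_1)$. Then the infimum of $\max I\circ\Gamma$ over all paths
$\Gamma$ from $x_0$ to $x_1$ is a critical value of $I$.

\begin{lem}\label{elem}
Let $v$ solve $(P_t)$.
\begin{enumerate}[{\bf (i)}]
\item We have $v\ge0$ and $t^2\int Ke^v+\int e^{-v}=|S|$. In particular $t^2\int K\le|S|$.
\item If $v$ is unstable, then $t^2Ke^{2v}>1$ at some point.
\item If $v$ is stable, then $\|\nabla v\|_2^2+4\|v\|_1\le6|S|$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) At a minimum point of $v$ we have $f_t(v)\le0$, so $e^{-v}\le1$. The identity is the integral
of $(P_t)$.

(ii) Otherwise $f_t'(v)=2e^{-v}(t^2Ke^{2v}-1)\le0$ on $S$, and $L_v$ is nonnegative.

(iii) Stability and the equation give $\int f_t'(v)v^2\le\|\nabla v\|_2^2=\int f_t(v)v$. Hence
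\[
\|\nabla v\|_2^2\le\int\big(2f_t(v)v-f_t'(v)v^2\big)
=2t^2\int Ke^v(2v-v^2)+2\int e^{-v}(2v+v^2)-4\int v .
\]
Now use $2v-v^2\le1$, $\;2v+v^2\le2e^v$ and (i).
\end{proof}

\begin{lem}\label{comp}
Let $0\le t\le t'$, let $v$ be a stable solution of $(P_t)$, and let $V\not\equiv v$ be any solution
of $(P_{t'})$. Then $v$ is strictly stable and $V>v$ on $S$.
\end{lem}

\begin{proof}
By strict convexity,
\[
L_v(V-v)=f_{t'}(V)-f_t(v)-f_t'(v)(V-v)\ge0,
\]
with strict inequality wherever $V\ne v$. Let $\lambda\ge0$ be the first eigenvalue of $L_v$, with
eigenfunction $\varphi>0$. Then $\lambda\int\varphi\,(V-v)=\int\varphi\,L_v(V-v)>0$, so $\lambda>0$.
Testing the inequality with $\psi=\max\{v-V,0\}$ gives
\[
\lambda\|\psi\|_2^2\le\int\big(|\nabla\psi|^2-f_t'(v)\psi^2\big)\le0 .
\]
Thus $V\ge v$, and $V>v$ by the strong maximum principle.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
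\section{Proof of Theorem \ref{A}}

\subsection{Stable solutions}
By Lemma~\ref{comp}, a stable solution of $(P_t)$ lies strictly below every other solution of
$(P_t)$, and strictly below every solution of $(P_{t'})$ with $t'>t$. So there is at most one stable
solution $v_t$ for each $t$. When it exists it is the smallest solution, and it increases strictly
with $t$.

Let $T\subset[0,\infty)$ be the set of $t$ for which a strictly stable solution exists. It contains
$0$, with $v_0=0$, and it is bounded by Lemma~\ref{elem}(i). At a strictly stable solution,
$L_v:C^{2,\beta}(S)\to C^{0,\beta}(S)$ is invertible, and its first eigenvalue stays positive under
small perturbations. By the implicit function theorem, $T$ is open in $[0,\infty)$ and $v_t$ is
smooth in $t\in T$. Define
\[
\tau_0=\min\big([0,\infty)\setminus T\big)>0 .
\]

By Lemma~\ref{elem}(iii), the family $\{v_t\}_{t<\tau_0}$ is bounded in $H^1$. By \eqref{MT} and
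elliptic estimates, it is bounded in $C^{2,\beta}(S)$ for every $\beta<1$. Being monotone, it
converges in $C^2(S)$ as $t\nearrow\tau_0$ to a stable solution
$v_{\tau_0}=\sup_{t<\tau_0}v_t$ of $(P_{\tau_0})$. This solution is not strictly stable, because
$\tau_0\notin T$. Lemma~\ref{comp} therefore shows that $(P_{\tau_0})$ has no other solution, and
that $(P_t)$ has no solution for $t>\tau_0$.

With $u_t=-v_t/2$, this proves Theorem~\ref{Uh} and all of Theorem~\ref{A} except (i).

\subsection{Unstable solutions}
Fix $t\in(0,\tau_0)$. The solutions of $(P_t)$ are the critical points of
\[
\Ical_t(v)=\frac12\|\nabla v\|_2^2+2\int\big(v+e^{-v}-t^2Ke^v\big),
\]
which is of class $C^2$ on $H^1(S)$ by \eqref{MT}.

We first check the Palais--Smale condition. Since $x+2e^{-x}\ge|x|$ on $\R$,
\[
\Ical_t(v)-\langle\Ical_t'(v),1\rangle=\frac12\|\nabla v\|_2^2+2\int(v+2e^{-v}-1)
\ge\frac12\|\nabla v\|_2^2+2\|v\|_1-2|S| .
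\]
So a Palais--Smale sequence $v_n$ is bounded in $H^1$. Then $v_n+f_t(v_n)$ is bounded in $L^2$, and
hence precompact in $H^{-1}$. As $(1-\Delta)v_n=v_n+f_t(v_n)+\Ical_t'(v_n)$, the sequence $v_n$ is
precompact in $H^1$.

Strict stability means that $\Ical_t''(v_t)$ is coercive on $H^1$. Hence there are $r,\eta>0$ such
that $\Ical_t\ge\Ical_t(v_t)$ on the ball of radius $r$ about $v_t$, and
$\Ical_t\ge\Ical_t(v_t)+\eta$ on its boundary. Also $\Ical_t(v+c)\to-\infty$ as $c\to+\infty$, for
every $v$. As in \cite{HLT21}, let $\Pcal$ be the set of continuous paths $\Gamma:[0,1]\to H^1(S)$
with $\Gamma(0)=v_t$ and $\Ical_t(\Gamma(1))\le\Ical_t(v_t)-10$, and put
\begin{equation}\label{level}
m_t=\inf_{\Gamma\in\Pcal}\max_{[0,1]}\Ical_t\circ\Gamma\ \ge\ \Ical_t(v_t)+\eta .
\end{equation}
Each admissible end point yields a critical value, by the mountain pass theorem. Their infimum
$m_t$ is again a critical value, by the Palais--Smale condition. We call any critical point
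$\tilde v_t=-2\tilde u_t$ at this level a \emph{mountain pass solution}.

Since $\tilde v_t\ne v_t$, it is unstable and $\tilde v_t>v_t$. Finally Lemma~\ref{elem}(ii) gives
\begin{equation}\label{blow}
\max_S\tilde v_t>\log\frac1t-\frac12\log\max_SK\longrightarrow+\infty\qquad\text{as }t\searrow0 .
\end{equation}
The proof of Theorem~\ref{A} is complete. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Blow-up analysis}

\subsection{Mean field formulation}
To $t>0$ and $v\in H^1(S)$ we attach
\begin{equation}\label{not}
c=\fint v,\quad w=v-c,\quad \rho=t^2\int Ke^v,\quad a=\int e^{-v},\quad
d\mu=\frac{Ke^w\,dA}{\int Ke^w}.
\end{equation}
In this section $v_n$ is a solution of $(P_{t_n})$ with $t_n>0$, and the quantities \eqref{not}
carry the index $n$. By Lemma~\ref{elem}(i) we have $c_n\ge0$, $\rho_n+a_n=|S|$ and
$0<e^{-v_n}\le1$. Passing to a subsequence, we assume that $\rho_n\to\rho_\infty$ and that $\mu_n$
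converges weakly to a probability measure $\mu_\infty$. The equation reads
\begin{equation}\label{mf}
-\Delta w_n=2\rho_n\frac{Ke^{w_n}}{\int Ke^{w_n}}+2(e^{-v_n}-1).
\end{equation}
Recall that $|G(x,y)+\frac1{2\pi}\log d(x,y)|\le C$ and $|\nabla_xG(x,y)|\le C/d(x,y)$; see
\cite{Aub98}. So Green's formula shows that $w_n$ is bounded in $W^{1,q}(S)$ for every $q<2$, and
that, uniformly in $x$ and $n$,
\begin{equation}\label{green}
w_n(x)=2\rho_n\int G(x,y)\,d\mu_n(y)+O(1)\ge-C .
\end{equation}

\begin{lem}\label{BM}
If $\rho_\infty\mu_\infty(\{p\})=0$, then $w_n$ is bounded in $C^{2,\beta}$ near $p$, for every
$\beta<1$.
\end{lem}

\begin{proof}
Choose a ball $B$ about $p$ with $2\rho_n\mu_n(B)\le\pi$ for large $n$. Let $B'$ be the concentric
ball of half the radius, and let $D$ be the diameter of $S$. For $x\in B'$, \eqref{green} gives
\[
2w_n(x)\le C+\frac1{\mu_n(B)}\int_B\log\frac{D}{d(x,y)}\,d\mu_n(y).
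\]
By Jensen's inequality, $e^{2w_n(x)}\le\frac{C}{\mu_n(B)}\int_Bd(x,y)^{-1}\,d\mu_n(y)$. Integrating
in $x$, we see that $e^{w_n}$ is bounded in $L^2(B')$. As $\int Ke^{w_n}\ge1/C$ by \eqref{green},
the right side of \eqref{mf} is bounded in $L^2(B')$. So $w_n$ is bounded in
$W^{2,2}\subset C^{0,\beta}$ near $p$. Since $e^{-v_n}=e^{-c_n}e^{-w_n}$ with $c_n\ge0$, Schauder
estimates finish the proof.
\end{proof}

\subsection{Concentration}
Given $p\in S$, take a conformal coordinate $z$ centered at $p$ whose range contains the closed
unit disc. For $k\ge0$ define
\begin{equation}\label{moser}
\psi_k=\min\Big\{k,\,4\log\frac1{|z|}\Big\}\ \text{ on }\{|z|<1\},\qquad\psi_k=0\ \text{ elsewhere}.
\end{equation}
Then $\|\psi_k\|_1\le C$, and $\|\nabla\psi_k\|_2^2=8\pi k$ by conformal invariance.

\begin{lem}\label{atom}
Suppose that $\Jcal(w_n)\le C$ and $\theta:=\mu_\infty(\{p\})>0$. Then $K(p)>0$,
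$\mu_\infty=\delta_p$ and $\rho_\infty=4\pi$.
\end{lem}

\begin{proof}
Let $\varphi$ be a Lipschitz function. Apply \eqref{MT} to $w_n+\varphi$, and use
$\frac12\|\nabla w_n\|_2^2\le8\pi\log\fint Ke^{w_n}+C$. This gives
\begin{align*}
8\pi\log\int\frac{e^\varphi}{K}\,d\mu_n
&\le\int\nabla w_n\cdot\nabla\varphi+\frac12\|\nabla\varphi\|_2^2+8\pi\fint\varphi+C_0\\
&\le2\rho_n\int\varphi\,d\mu_n+\frac12\|\nabla\varphi\|_2^2+4\|\varphi\|_1+C_0,
\end{align*}
where the second line comes from \eqref{mf} and $|S|\ge4\pi$. The constant $C_0$ does not depend on
$n$ or $\varphi$. Since $e^\varphi/K:S\to(0,+\infty]$ is lower semicontinuous, the resulting
inequality also holds with $\rho_\infty,\mu_\infty$ in place of $\rho_n,\mu_n$.

Fix $R\in\R$, take $\varphi=R\psi_k/k$, and let $k\to\infty$. These functions are uniformly bounded,
they converge pointwise to $R\mathbf 1_{\{p\}}$, and they tend to $0$ in $H^1$. By Fatou's lemma on
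the left and dominated convergence on the right,
\begin{equation}\label{key}
8\pi\log\bigg(\frac{\theta e^R}{K(p)}+\int_{S\setminus\{p\}}\frac{d\mu_\infty}{K}\bigg)
\le2\rho_\infty\theta R+C_0\qquad\text{for all }R\in\R .
\end{equation}
The right side is finite, so $K(p)>0$. Dropping the integral, we see that
$(8\pi-2\rho_\infty\theta)R$ is bounded above on $\R$, so $\rho_\infty\theta=4\pi$. Letting
$R\to-\infty$ in \eqref{key} now gives $\mu_\infty(S\setminus\{p\})=0$, that is, $\theta=1$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Blow-up analysis: applications to mountain pass solutions}

\subsection{The mountain pass level}
In the notation \eqref{not} we have
$\Ical_t(v)=\frac12\|\nabla w\|_2^2+8\pi(g-1)c+2a-2\rho$ and $\rho=t^2e^c|S|\fint Ke^w$. Therefore,
for every $v\in H^1(S)$,
\begin{equation}\label{id}
\Ical_t(v)=8\pi\log\frac1{t^2}+\Jcal(w)+8\pi(g-2)c+8\pi\log\frac{\rho}{|S|}-2\rho+2a .
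\end{equation}
Note also that $\Ical_t\le\Ical_0$ and that $v_t$ is bounded in $H^1$. So on the segment from $v_t$
to any fixed function, $\Ical_t$ is bounded above independently of $t$.

\begin{lem}\label{upper}
For small $t$ we have $m_t\le8\pi\log\frac1{t^2}+C$.
\end{lem}

\begin{proof}
Choose the disc in \eqref{moser} so that $K>0$ on its closure. Since $\psi_k=k$ on
$\{|z|\le e^{-k/4}\}$, we have $\int Ke^{\psi_k}\ge\kappa e^{k/2}$ for some $\kappa>0$. With
$y=t^2e^{k/2}$,
\[
\Ical_t(\psi_k)\le4\pi k-2\kappa t^2e^{k/2}+C=8\pi\log\frac1{t^2}+(8\pi\log y-2\kappa y)+C .
\]
The bracket is bounded above, and it tends to $-\infty$ as $k\to\infty$. So the segment from $v_t$
to $\psi_0=0$, followed by $k\mapsto\psi_k$ on a long enough interval, is a path in $\Pcal$ with the
required bound.
\end{proof}

\begin{pro}\label{alt}
Let $t_n\searrow0$ and $v_n=\tilde v_{t_n}$. Along a subsequence, $\rho_n\to4\pi$, the numbers
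$(g-2)c_n$ are bounded, and one of the following holds:
\begin{enumerate}[{\bf (a)}]
\item $g=2$, and $w_n$ converges in $C^{2,\beta}(S)$;
\item $\mu_n\rightharpoonup\delta_p$ for a point $p$ with $K(p)>0$, and $w_n$ converges in
$W^{1,q}(S)$ and in $C^{2,\beta}_{loc}(S\setminus\{p\})$.
\end{enumerate}
\end{pro}

\begin{proof}
If the measure $\rho_\infty\mu_\infty$ has no atom, then $w_n$ is bounded in every $C^{2,\beta}(S)$
by Lemma~\ref{BM}. In that case \eqref{blow} forces $c_n\to+\infty$, so $a_n\to0$ and
$\rho_\infty=|S|$. Thus $\rho_\infty>0$, whether or not there is an atom. By \eqref{id} and
Lemma~\ref{upper},
\[
\Jcal(w_n)+8\pi(g-2)c_n\le C .
\]
Both terms are bounded below, so both are bounded.

If there is no atom, then $c_n\to+\infty$ forces $g=2$. Hence $\rho_\infty=|S|=4\pi$, and (a) holds.

If there is an atom $p$, then Lemma~\ref{atom} gives $\rho_\infty=4\pi$, $\mu_\infty=\delta_p$ and
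$K(p)>0$. By Lemma~\ref{BM}, a subsequence of $w_n$ converges in
$C^{2,\beta}_{loc}(S\setminus\{p\})$. It is bounded in $W^{1,q'}(S)$ for $q<q'<2$, so it converges
in $W^{1,q}(S)$ by H\"older's inequality.
\end{proof}

From now on a subscript $t$ on the quantities \eqref{not} refers to $\tilde v_t$. Since the sequence
in Proposition~\ref{alt} is arbitrary, we have in every genus
\begin{equation}\label{mass}
\rho_t\to4\pi\qquad\text{as }t\searrow0 .
\end{equation}

\subsection{The case $g\ge3$}

\begin{proof}[Proof of Theorem \ref{B}]
We first show that \eqref{cone} has at most one solution $u\in W^{1,q}(S)$ with $e^{2u}\in L^1$.
Such a solution is bounded above, by Green's formula and the lower bound on $G$. So for two
solutions, $\Delta(u_1-u_2)=e^{2u_1}-e^{2u_2}$ is bounded. Testing with $u_1-u_2$ gives
$\int(e^{2u_1}-e^{2u_2})(u_1-u_2)\le0$, and so $u_1=u_2$.

Now let $p_{t_n}\to p_0$. By Proposition~\ref{alt}, every subsequence has a further subsequence
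along which (b) holds and $c_n$ converges. Then $v_n$ converges to some $\tilde v$ in $W^{1,q}(S)$
and in $C^{2,\beta}_{loc}(S\setminus\{p\})$, and \eqref{blow} shows that $p=p_0$. Moreover
$t_n^2Ke^{v_n}dA=\rho_n\mu_n\rightharpoonup4\pi\delta_{p_0}$, and $e^{-v_n}\to e^{-\tilde v}$ in
$L^s$ by dominated convergence. Passing to the limit in $(P_{t_n})$, we find that
$\tilde u=-\tilde v/2$ solves \eqref{cone}. By uniqueness the whole sequence converges. Together
with \eqref{mass}, this is the theorem.
\end{proof}

\subsection{The case $g=2$}
Here $|S|=4\pi$, so \eqref{mass} gives $a_t=4\pi-\rho_t\to0$. By Jensen's inequality,
\begin{equation}\label{jensen}
4\pi e^{-c_t}\le a_t ,
\end{equation}
and hence $c_t\to+\infty$.

\begin{lem}\label{fine}
For every $w\in E$ there is a constant $C_w$ such that, for all small $t$,
\[
\Jcal(w_t)+a_t\le\Jcal(w)+C_wt^2 .
\]
\end{lem}

\begin{proof}
Put $h(\rho)=8\pi\log\frac{\rho}{4\pi}-2\rho+8\pi$. Then $h\le0$, $h(4\pi)=h'(4\pi)=0$ and
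$h(0^+)=-\infty$. Identity \eqref{id} becomes
\[
\Ical_t(v)=8\pi\log\frac1{t^2}-8\pi+\Jcal(w)+h(\rho)+2a .
\]
On the ray $v=w+c$, $c\ge0$, we have $a\le\int e^{-w}$ and $a\rho=t^2\int Ke^w\int e^{-w}$. Choose
$\delta=\delta(w)>0$ so that $h(\rho)+2\int e^{-w}\le0$ for $\rho\le\delta$. For $\rho\ge\delta$ we
have $2a\le C_wt^2$. So $h(\rho)+2a\le C_wt^2$ on the whole ray. The segment from $v_t$ to $w$,
followed by this ray, shows that for small $t$
\[
m_t\le8\pi\log\frac1{t^2}-8\pi+\Jcal(w)+C_wt^2 .
\]
On the other hand $m_t=\Ical_t(\tilde v_t)$, and $h(\rho_t)+2a_t=2a_t+O(a_t^2)\ge a_t$ for small $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
We have $\int|\tilde u_t|=2\pi c_t\to+\infty$. Lemma~\ref{fine} gives $\Jcal(w_t)\to\inf_E\Jcal$.
Take a subsequence as in Proposition~\ref{alt}, and let $w_\infty\in W^{1,q}(S)$ be the limit of
$w_n$. It has mean zero, and $\tilde u_{t_n}-\fint\tilde u_{t_n}=-w_n/2$. Note that
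$e^{-v_n}\to0$ in $L^1$.

In case (a), $w_\infty$ minimizes $\Jcal$, and passing to the limit in \eqref{mf} gives the
conclusions of (i) with $\hat w_0=-w_\infty/2$. In case (b), the limit of \eqref{mf} is
$-\Delta w_\infty=8\pi\delta_p-2$. So $w_\infty=8\pi G(\cdot,p)$, which gives the conclusions of
(ii) with $p_0=p$.

If the infimum of $\Jcal$ is not attained, then (a) is impossible. If it is attained at $w$, then
Lemma~\ref{fine} gives $a_t\le C_wt^2$, and by \eqref{jensen}
\[
\int Ke^{w_t}=\rho_t\,t^{-2}e^{-c_t}\le C .
\]
Since $w_n\ge-C$ by \eqref{green}, it follows that $d\mu_n\ge C^{-1}K\,dA$. Hence $\mu_n$ cannot
converge to a Dirac mass, and (b) is impossible.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
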